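\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A second moment proof of the convergence of processes time-changed by Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ooi proved that, when symmetric Markov processes and their Green's functions converge and a logarithmic bound holds, their time changes by Gaussian multiplicative chaos converge to Liouville Brownian motion or to the Liouville Cauchy process. We give a short proof of this theorem, with the same hypotheses and the same range of parameters. The clock of each process is compared with the clock that one fixed continuous field produces along the same path. The mean square error is an explicit integral of Green's functions, to which dominated convergence applies. The argument needs no stability theorem for multiplicative chaos, no convexity inequality and no tightness criterion.
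\end{abstract}

\section{Introduction}

A log-correlated Gaussian field $X$ gives rise to a random measure, written formally as
\[
\exp\Big(\gamma X(y)-\frac{\gamma^2}{2}\E[X(y)^2]\Big)\,dy .
\]
Kahane \cite{K} constructed this measure, known as Gaussian multiplicative chaos (GMC); other constructions are given in \cite{B,S}. For the massive Gaussian free field on $\R^2$ it is the Liouville measure, and planar Brownian motion run with the clock of this measure is Liouville Brownian motion \cite{GRV,B2,AK}. On the line, the Cauchy process also has a logarithmic Green's function, and the same recipe leads to the Liouville Cauchy process \cite{Bav}.

Croydon, Hambly and Kumagai \cite{CHK} proved convergence of time-changed processes in a setting where the limit has local times. Planar Brownian motion and the Cauchy process have none. Ooi \cite{O} treated these two limits, for approximating processes $Z^n$ whose clocks $A^n$ come from Gaussian fields $X^n$ built on their own Green's functions. His result is Theorem \ref{main} below. Its proof applies Shamov's convergence theorem \cite{S} and Kahane's convexity inequality, first over Lebesgue measure and then over an occupation measure. It next compares $X^n$ along two different paths, proves $M_1$-tightness of the clocks and of their inverses, and upgrades this to uniform tightness. Finally it rebuilds the limiting clock as a positive continuous additive functional (PCAF) and computes its Revuz measure.

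Convergence of PCAFs has since been studied for a fixed process in \cite{NTTU,N1,O2}. Noda \cite{N2} allows the process to vary, assuming that the heat kernels and the measures converge and that the potentials are uniformly small. These conditions are not among the hypotheses of Theorem \ref{main}. Chen and Yu \cite{CY} approximate Liouville Brownian motion in the whole subcritical range by a different scheme, in which the holding times come from mollifying the limit measure itself. We know of no proof of Theorem \ref{main} other than the one in \cite{O}, and we ask:

\medskip
\emph{Can the convergence of the clocks be read off directly from the convergence of the Green's functions?}
\medskip

We show that it can. Let $B^{n,k}$ be the clock obtained by reading a continuous cut-off $Y^k$ of the \emph{limit} field along the path of $Z^n$. The proof is the chain
\begin{equation}\label{chain}
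A^n\;\approx\;B^{n,k}\;\longrightarrow\;B^{\infty,k}\;\approx\;A^\infty .
\end{equation}
The middle step holds because $Y^k$ is continuous. In each outer step only one path is involved. If clocks are measured in $L^2(\lambda e^{-\lambda t}dt)$, then both outer errors are given exactly by one formula, \eqref{key}, which contains the Green's function appearing in the hypotheses. As the formula is valid for $n=\infty$, it also identifies the limit.

The choice of $B^{n,k}$ and of this norm is what shortens the proof; the tools are known. The coupling of the fields through a white noise is taken from \cite{O}. Comparing two regularizations by second moments is the classical $L^2$ method for GMC, see \cite{B}. A regularization scheme for additive functionals, based on mollifying the measure, is used in \cite{N2}. Lemma \ref{kac} is a form of Kac's moment formula \cite{FP,KN}, the zero--one argument in Section \ref{sec:clock} goes back to \cite{K}, and Lemma \ref{det} is a variant of results in \cite[Chapter 13]{W}. We prove these statements for completeness, and we use no result of \cite{O}.

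Section \ref{sec:setting} gives the setting and the theorem. Section \ref{sec:proof} contains the proof, apart from one proposition on $A^\infty$ that is proved in Section \ref{sec:clock}. Appendix \ref{app:pcaf} treats PCAFs and Appendix \ref{app:sko} treats Skorokhod's topology.

\section{Setting and main result}\label{sec:setting}

The setting is that of \cite[Section 2]{O}. Fix $d\in\{1,2\}$ and $\lambda>0$, and write $n\le\infty$ for $n\in\N\cup\{\infty\}$. Let $Z^\infty$ be the Cauchy process on $\R$ if $d=1$, and Brownian motion on $\R^2$ if $d=2$. Its transition density is, respectively,
\[
p(t,y,z)=\frac{t}{\pi(t^2+|y-z|^2)}\qquad\text{or}\qquad p(t,y,z)=\frac{1}{2\pi t}e^{-|y-z|^2/2t}.
\]
For $n\in\N$, let $Z^n$ be a strongly recurrent Hunt process on $\R^d$, symmetric with respect to Lebesgue measure. We are in one of two cases.
\begin{itemize}
\item[(A)] Each $Z^n$ has a continuous transition density $q^n(t,y,z)$. We put $y_n:=y$.
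\item[(B)] Each $Z^n$ restricts to a symmetric Markov chain on a discrete set $D_n\subset\R^d$. We are given a measurable map $y\mapsto y_n$ from $\R^d$ to $D_n$ which fixes $D_n$ and whose fibres all have the same volume $1/C_n\in(0,\infty)$, and $y_n\to y$ for every $y$. We put $q^n(t,y,z):=C_n\PP_{y_n}(Z^n_t=z_n)$.
\end{itemize}
For $n=\infty$ we put $y_n:=y$ and $q^\infty:=p$. In every case $q^n$ is symmetric in $(y,z)$, depends on these variables only through $(y_n,z_n)$, and satisfies
\begin{equation}\label{CK}
\int q^n(s,y,w)q^n(t,w,z)\,dw=q^n(s+t,y,z),\qquad
\E_{y_n}[f(Z^n_t)]=\int q^n(t,y,z)f(z_n)\,dz .
\end{equation}
The Green's functions are
\[
g^n(y,z):=\int_0^\infty e^{-\lambda t}q^n(t,y,z)\,dt,\qquad g:=g^\infty ,
\]
so that $\int g^n(y,z)\,dz=1/\lambda$. Strong recurrence gives $g^n(y,y)<\infty$ for $n\in\N$.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(1)] For every $y\in\R^d$, the law of $Z^n$ under $\PP_{y_n}$ converges to that of $Z^\infty$ under $\PP_y$ on $D[0,\infty)$ with the $J_1$-topology. Moreover $g^n\to g$ pointwise.
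\item[(2)] There are constants $C^*,C>0$ such that $g^n\le C^*g+C$ on $\R^d\times\R^d$ for all $n\in\N$.
\end{itemize}
\end{assumption}

For $n\in\N$, let $X^n$ be a measurable centred Gaussian field with covariance $\pi g^n$, independent of $Z^n$, with $X^n(y)=X^n(y_n)$. Given $\gamma>0$, set
\[
u^n(y):=\exp\Big(\gamma X^n(y)-\frac{\gamma^2}{2}\E[X^n(y)^2]\Big),\qquad
\mu^n(dy):=u^n(y)\,dy,\qquad A^n_t:=\int_0^t u^n(Z^n_s)\,ds .
\]
Since $u^n>0$ and $A^n_t$ has mean $t$, the clock $A^n$ is almost surely finite, continuous and strictly increasing.

Let $\mu^\infty$ be the GMC with kernel $\pi g$ and parameter $\gamma$, independent of $Z^\infty$. Let $A^\infty$ be a jointly measurable process which, for almost every realization of the field, is a PCAF in the strict sense of $Z^\infty$ with Revuz measure $\mu^\infty$ (see Appendix \ref{app:pcaf}). As in \cite{O}, its existence \cite{GRV,AK,Bav} is part of the definition of the limit. For $n\le\infty$ the time-changed process is
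\[
\hat Z^n_t:=Z^n_{(A^n)^{-1}_t},\qquad (A^n)^{-1}_t:=\inf\{s>0:A^n_s>t\}.
\]
Thus $\hat Z^\infty$ is Liouville Brownian motion if $d=2$, and the Liouville Cauchy process if $d=1$.

\begin{theorem}[Ooi \cite{O}]\label{main}
Let Assumption \ref{ass} hold, and let $x\in\R^d$ and $0<\gamma<\sqrt{d/C^*}$. Start $Z^n$ from $x_n$ and $Z^\infty$ from $x$. Then the law of $\hat Z^n$, averaged over both the process and the field, converges to that of $\hat Z^\infty$ on $D[0,\infty)$ with the $J_1$-topology.
\end{theorem}

\begin{remark}
The statement treats $\hat Z^n$, $n\in\N$, as an element of $D[0,\infty)$, as is appropriate for a time change of a recurrent process. We use only the identity $\hat Z^n\circ A^n=Z^n$, so the proof would equally cover any c\`adl\`ag continuation after a finite lifetime.
\end{remark}

\begin{remark}
We construct a coupling under which $\hat Z^n\to\hat Z^\infty$ in probability. In this coupling all the fields are functions of one white noise, and the paths $Z^n$ are independent of it. Hence the conditional laws of $\hat Z^n$ given the noise also converge, in probability.
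\end{remark}

\section{Proof of the main result}\label{sec:proof}

Subsection \ref{sec:green} isolates the one limit of integrals that we need, and Subsection \ref{sec:noise} couples the fields. The two outer steps of \eqref{chain} are carried out in Subsection \ref{sec:second}, and the middle step in Subsection \ref{sec:end}.

We fix $x$ and $\gamma$ as in the theorem and put $\beta:=\pi\gamma^2$. Constants $C$ depend on neither $n$ nor $k$, while constants $L_k$ may depend on $k$ but not on $n$. We use dominated convergence in the following form \cite[Theorem 1.21]{Ka}:
\begin{equation}\label{DCT}
|f_n|\le F_n,\quad f_n\to f\text{ and }F_n\to F\text{ a.e.},\quad \int F_n\to\int F<\infty
\quad\Longrightarrow\quad \int f_n\to\int f .
\end{equation}

\subsection{Integrals of Green's functions}\label{sec:green}

For $n\le\infty$ and a function $\Phi$ on $\R^d\times\R^d$, write
\[
I_n(\Phi):=\iint g^n(x,y)\,g^n(y,z)\,\Phi(y,z)\,dy\,dz .
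\]

\begin{lemma}\label{green}
The function $e^{\beta g}$ is locally integrable, and $I_n(e^{\beta g^n})<\infty$ for all $n\le\infty$. If $\Phi_n\to\Phi$ a.e.\ and $|\Phi_n|\le Le^{\beta g^n}$ for a constant $L$, then $I_n(\Phi_n)\to I_\infty(\Phi)$.
\end{lemma}

\begin{proof}
Let $r=|y-z|$. In both dimensions $p(t,y,z)\le\min\{r^{-d},(\pi d t)^{-1}\}$. For $r>1$ this gives $g(y,z)\le1/\lambda$. For $r\le1$, splitting the time integral at $r^d$ and at $1$ gives $\pi g(y,z)\le\pi+\log(1/r)+1/\lambda$. By pointwise convergence, Assumption \ref{ass}\,(2) also holds for $n=\infty$. Therefore
\[
\pi g^n(y,z)\le C^*\log_+(1/r)+C\qquad(n\le\infty).
\]
Choose $\alpha\in(C^*\gamma^2,d)$, and let $h(w):=|w|^{-\alpha}\mathbf 1_{\{|w|\le1\}}$, which is integrable. Considering $r\le1$ and $r>1$ separately, we get
\[
e^{\beta g^n(y,z)}\le C\big(1+h(y-z)\big),\qquad
g^n(y,z)\,e^{\beta g^n(y,z)}\le C\big(g^n(y,z)+h(y-z)\big).
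\]
The first bound gives local integrability. By the second, the integrands of $I_n(e^{\beta g^n})$ and $I_n(\Phi_n)$ are dominated by a constant multiple of
\[
F_n(y,z):=g^n(x,y)\big(g^n(y,z)+h(y-z)\big).
\]
We have $F_n\to F_\infty$ a.e., and $\iint F_n=\lambda^{-1}(\lambda^{-1}+\int h)$ for every $n\le\infty$. So \eqref{DCT} applies.
\end{proof}

\subsection{Coupling of the fields}\label{sec:noise}

Let $W$ be a white noise on $(0,\infty)\times\R^d$, independent of the processes. For $n,k\in\N$ put
\begin{align*}
X^n(y)&:=\sqrt{2\pi}\int_0^\infty\!\!\int e^{-\lambda t}q^n(t,y,w)\,W(dt,dw),\\
Y^k(y)&:=\sqrt{2\pi}\int_{1/k}^\infty\!\int e^{-\lambda t}p(t,y,w)\,W(dt,dw).
\end{align*}
By \eqref{CK}, $X^n$ has covariance $\pi g^n$, so a measurable version of it can serve as the field of Section \ref{sec:setting}. The field $Y^k$ is stationary with covariance $\pi g_k$, where
\[
g_k(y,z):=\int_{2/k}^\infty e^{-\lambda t}p(t,y,z)\,dt\ \uparrow\ g(y,z)\qquad(k\to\infty).
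\]
The functions $p(t,\cdot,\cdot)$ are bounded and Lipschitz, uniformly in $t\ge1/k$. Hence $g_k$ is bounded and Lipschitz, and by Kolmogorov's criterion we may take $Y^k$ continuous. Set
\[
v^k(y):=\exp\Big(\gamma Y^k(y)-\frac{\gamma^2}{2}\E[Y^k(y)^2]\Big).
\]

For $f\in C_c(\R^d)$, the sequence $\int fv^k\,dy$ is a martingale in $k$. Its second moment $\iint f(y)f(z)e^{\beta g_k(y,z)}\,dy\,dz$ is bounded, by Lemma \ref{green}. The vague limit of $v^k(y)\,dy$ is, by Kahane's definition, the GMC with kernel $\pi g$. The law of a GMC does not depend on the construction chosen \cite{K,B,S}. After enlarging the probability space of $\mu^\infty$ if necessary \cite[Theorem 6.10]{Ka}, we may therefore assume that this limit is $\mu^\infty$. Convergence of the martingales in $L^2$ gives
\begin{equation}\label{mom}
\E[\mu^\infty(dy)\mu^\infty(dz)]=e^{\beta g(y,z)}\,dy\,dz,\qquad
\E[\mu^\infty(dy)\,v^k(z)\,dz]=e^{\beta g_k(y,z)}\,dy\,dz .
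\end{equation}

For $n\le\infty$ define
\[
c^n_k(y,z):=2\int_{1/k}^\infty e^{-2\lambda t}\int q^n(t,y,w)\,p(t,z_n,w)\,dw\,dt .
\]
Then $\E[X^n(y)Y^k(z_n)]=\pi c^n_k(y,z)$ for $n\in\N$, and $c^\infty_k=g_k$.

\begin{lemma}\label{cross}
For each $k$ we have $0\le c^n_k\le L_k$, and $c^n_k\to g_k$ pointwise as $n\to\infty$.
\end{lemma}

\begin{proof}
For $t\ge1/k$ we have $p\le L_k$, which gives the bound, and
\[
|p(t,z_n,w)-p(t,z,w_n)|\le L_k\big(|z_n-z|+(|w_n-w|\wedge1)\big).
\]
By \eqref{CK} it follows that
\[
\Big|c^n_k(y,z)-2\int_{1/k}^\infty e^{-2\lambda t}\,\E_{y_n}[p(t,z,Z^n_t)]\,dt\Big|
\le L_k|z_n-z|+L_k\int g^n(y,w)\,(|w_n-w|\wedge1)\,dw .
\]
The right side tends to $0$, by \eqref{DCT} with $F_n=g^n(y,\cdot)$. Since $Z^\infty$ has no fixed discontinuities, Assumption \ref{ass}\,(1) gives
\[
\E_{y_n}[p(t,z,Z^n_t)]\to\E_y[p(t,z,Z^\infty_t)]=p(2t,y,z)
\]
for each $t>0$. Bounded convergence in $t$ finishes the proof.
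\end{proof}

\subsection{The second moment identity}\label{sec:second}

Let $H:=L^2((0,\infty),\lambda e^{-\lambda t}dt)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $n\le\infty$ and $k\in\N$ define
\[
B^{n,k}_t:=\int_0^t v^k(Z^n_s)\,ds .
\]
From now on $Z^n$ starts from $x_n$, and $\E$ averages over both the noise and the path.

\begin{proposition}\label{second}
Let $\delta_k:=2I_\infty(e^{\beta g}-e^{\beta g_k})$. Then $\delta_k\to0$ as $k\to\infty$, and for each $k$,
\[
\lim_{n\to\infty}\E\|A^n-B^{n,k}\|^2=\E\|A^\infty-B^{\infty,k}\|^2=\delta_k .
\]
\end{proposition}

\begin{proof}
Let $n\le\infty$. For a fixed realization of the fields, $A^n$ and $B^{n,k}$ are additive functionals of $Z^n$. Their measures, in the sense of Appendix \ref{app:pcaf}, are $\mu^n$ and $\nu(dy):=v^k(y_n)\,dy$. We have
\begin{align*}
\E[\mu^n(dy)\mu^n(dz)]&=e^{\beta g^n(y,z)}\,dy\,dz,\\
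\E[\mu^n(dy)\nu(dz)]&=e^{\beta c^n_k(y,z)}\,dy\,dz,\\
\E[\nu(dy)\nu(dz)]&=e^{\beta g_k(y_n,z_n)}\,dy\,dz .
\end{align*}
For $n=\infty$ the first two lines are \eqref{mom}. All other cases follow from the identity $\E[e^{\xi-\E\xi^2/2}e^{\eta-\E\eta^2/2}]=e^{\E[\xi\eta]}$ for a centred Gaussian pair $(\xi,\eta)$.

Apply Kac's formula, Lemma \ref{kac}, to each of $\|A^n\|^2$, $\langle A^n,B^{n,k}\rangle$ and $\|B^{n,k}\|^2$, and average over the fields. The three results are finite by Lemmas \ref{green} and \ref{cross}. Combining them,
\begin{equation}\label{key}
\begin{gathered}
\E\|A^n-B^{n,k}\|^2=2I_n(\Phi_n),\\
\Phi_n(y,z):=e^{\beta g^n(y,z)}-e^{\beta c^n_k(y,z)}-e^{\beta c^n_k(z,y)}+e^{\beta g_k(y_n,z_n)} .
\end{gathered}
\end{equation}
For $n=\infty$ we have $\Phi_\infty=e^{\beta g}-e^{\beta g_k}$, so the value is $\delta_k$. By Assumption \ref{ass}\,(1) and Lemma \ref{cross}, $\Phi_n\to\Phi_\infty$ off the diagonal and $|\Phi_n|\le L_ke^{\beta g^n}$. Hence $2I_n(\Phi_n)\to\delta_k$ by Lemma \ref{green}. Finally, $\delta_k\to0$ because $g_k\uparrow g$ and $I_\infty(e^{\beta g})<\infty$.
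\end{proof}

\subsection{Convergence of the clocks and of the time-changed processes}\label{sec:end}

We need one property of the limiting clock. It is proved in Section \ref{sec:clock}.

\begin{proposition}\label{homeo}
Almost surely, $A^\infty$ is strictly increasing and $A^\infty_t\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{second}, $A^\infty$ is the limit of $B^{\infty,k}$ in $L^2(\PP;H)$. So for every $n\le\infty$ the clock $A^n$ is almost surely a measurable function of $(W,Z^n)$, and we are free to couple the paths. By Skorokhod's representation theorem, we take the family $(Z^n)_{n\le\infty}$ independent of $W$ and such that $Z^n\to Z^\infty$ in $J_1$ almost surely. In particular $Z^n_s\to Z^\infty_s$ almost surely, for each fixed $s$.

Fix $k$. Since $g_k$ is bounded and continuous,
\[
\varepsilon_n(s):=\E\big|v^k(Z^n_s)-v^k(Z^\infty_s)\big|^2
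=2\,\E\big[e^{\beta g_k(0,0)}-e^{\beta g_k(Z^n_s,Z^\infty_s)}\big]
\]
is at most $L_k$ and tends to $0$. By the Cauchy--Schwarz inequality and dominated convergence,
\[
\E\|B^{n,k}-B^{\infty,k}\|^2\le\int_0^\infty\lambda e^{-\lambda t}\,t\int_0^t\varepsilon_n(s)\,ds\,dt\longrightarrow0 .
\]
Together with Proposition \ref{second}, the triangle inequality along \eqref{chain} gives
\[
\limsup_{n\to\infty}\big(\E\|A^n-A^\infty\|^2\big)^{1/2}\le2\sqrt{\delta_k}.
\]
Letting $k\to\infty$, we obtain $\E\|A^n-A^\infty\|^2\to0$.

Every subsequence thus has a further subsequence along which $A^n\to A^\infty$ in $H$ almost surely. Along it, $\hat Z^n\to\hat Z^\infty$ in $J_1$ almost surely, by Proposition \ref{homeo} and Lemma \ref{det}\,(2). Hence $\hat Z^n\to\hat Z^\infty$ in probability, and therefore in law.
\end{proof}

\section{Proof of the strict increase and divergence of $A^\infty$}\label{sec:clock}

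\begin{proof}[Proof of Proposition \ref{homeo}]
Write $Z,A,B^k$ for $Z^\infty,A^\infty,B^{\infty,k}$, and let $\E^W$ be the expectation over the noise alone. By Proposition \ref{second} and Lemma \ref{det}\,(1), there is a deterministic subsequence along which $B^k\to A$ locally uniformly, almost surely. Limits in $k$ are taken along it. Also $\E^W[B^k_t]=t$, so Jensen's inequality gives $\E\|\E^W[A]-\mathrm{id}\|^2\le\delta_k\to0$. For almost every path $Z$ we therefore have $\E^W[A_t]=t$ for almost all $t$, and then for all $t$ by monotonicity.

\emph{Strict increase.} Fix a path $Z$ for which this identity holds and for which $B^k\to A$ for almost every noise. Let $0\le s<t$ be rational and let $j\in\N$. The function $v^j$ is continuous and positive, so on the bounded set $Z([s,t])$ it lies between two positive random constants. Hence, up to a null set,
\[
\{A_t=A_s\}=\Big\{\lim_{k}\int_s^t\frac{v^k}{v^j}(Z_r)\,dr=0\Big\}.
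\]
The right side depends only on the noise in $(0,1/j]\times\R^d$. As $j$ is arbitrary, Kolmogorov's zero--one law shows that this event has probability $0$ or $1$. The probability is not $1$, because $\E^W[A_t-A_s]=t-s>0$.

\emph{Divergence.} The field $v^k$ is stationary and independent of $Z$, and $Z$ has stationary increments. So the law of $B^k_{j+1}-B^k_j$ does not depend on $j$, and the same holds for its limit $A_{j+1}-A_j$. If $A$ is bounded, these increments tend to $0$. For every $\varepsilon>0$, Fatou's lemma therefore gives
\[
\PP(A\text{ is bounded})\le\liminf_{j\to\infty}\PP(A_{j+1}-A_j\le\varepsilon)=\PP(A_1\le\varepsilon).
\]
The right side tends to $\PP(A_1=0)=0$ as $\varepsilon\downarrow0$.
\end{proof}

\appendix

\section{PCAFs and Kac's formula}\label{app:pcaf}

A \emph{PCAF in the strict sense} of $Z^\infty$ is an adapted process $A$ with the following property. On a shift-invariant event of full $\PP_y$-measure for every $y$, it is finite, continuous and non-decreasing, with $A_0=0$ and $A_{s+t}=A_s+A_t\circ\theta_s$, where $\theta_s$ is the shift. Its \emph{Revuz measure} $\mu$ is defined by
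\[
\int f\,d\mu=\lim_{t\downarrow0}\frac1t\int\E_y\Big[\int_0^tf(Z^\infty_s)\,dA_s\Big]dy\qquad(f\ge0\text{ Borel}).
\]
We say that an additive functional $A$ of $Z^n$ \emph{has measure} $\mu$ in either of two situations:
\begin{itemize}
\item[(a)] $n\le\infty$, $A_t=\int_0^tu(Z^n_s)\,ds$ for a Borel function $u\ge0$, and $\mu(dy)=u(y_n)\,dy$;
\item[(b)] $n=\infty$, and $A$ is a PCAF in the strict sense with Revuz measure $\mu$.
\end{itemize}
In both situations, for every $y$ and every Borel $f\ge0$,
\begin{equation}\label{pot}
\E_{y_n}\Big[\int_0^\infty e^{-\lambda s}f(Z^n_s)\,dA_s\Big]=\int g^n(y,z)f(z_n)\,\mu(dz).
\end{equation}
In (a) this follows from \eqref{CK}. In (b), its validity for almost every $y$ is the resolvent form of the Revuz correspondence \cite[Theorem 5.1.3]{FOT}. Each side of \eqref{pot}, viewed as a function $\phi$ of $y$, satisfies
\[
\phi(y)=\lim_{\varepsilon\downarrow0}e^{-\lambda\varepsilon}\int p(\varepsilon,y,w)\phi(w)\,dw,
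\]
by the Markov property and monotone convergence. So the two sides agree for every $y$.

\begin{lemma}\label{kac}
Let $n\le\infty$, and let $A$ and $B$ be additive functionals of $Z^n$ with measures $\mu$ and $\nu$. Then, in $[0,\infty]$,
\[
\E_{x_n}\langle A,B\rangle=\iint g^n(x,y)\,g^n(y,z)\,\big\{\mu(dy)\nu(dz)+\nu(dy)\mu(dz)\big\}.
\]
\end{lemma}

\begin{proof}
By Tonelli's theorem $\langle A,B\rangle=\iint e^{-\lambda(s\vee t)}\,dA_s\,dB_t$, and the diagonal carries no mass. The region $s<t$ contributes
\[
\int_0^\infty e^{-\lambda s}\Big(\int_0^\infty e^{-\lambda r}\,dB_r\Big)\circ\theta_s\;dA_s .
\]
Under the expectation, the shifted factor may be replaced by $f(Z^n_s)$, where $f(y):=\int g^n(y,z)\,\nu(dz)$. This follows from \eqref{pot} for $B$ and the Markov property at time $s$; if $A$ is of type (b), substitute $s=A^{-1}_\tau$ and use the strong Markov property. Now \eqref{pot} for $A$ gives the first term of the formula. The region $t<s$ gives the second.
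\end{proof}

\section{Skorokhod's topology}\label{app:sko}

We use the following description of $J_1$-convergence \cite[Chapter 3, Proposition 5.3 and Remark 5.4]{EK}. We have $f_n\to f$ in $D[0,\infty)$ if and only if, for each $S>0$, there are increasing homeomorphisms $\ell_n$ of $[0,\infty)$ such that $\ell_n\to\mathrm{id}$ and $f_n\circ\ell_n\to f$ uniformly on $[0,S]$.

\begin{lemma}\label{det}
Let $a_n$ and $a$ be continuous non-decreasing functions on $[0,\infty)$ that vanish at $0$, and suppose that $a_n\to a$ in $H$.
\begin{itemize}
\item[(1)] $a_n\to a$ locally uniformly.
\item[(2)] Suppose also that $a_n$ and $a$ are strictly increasing and that $a$ is unbounded. If $f_n\to f$ in $J_1$ and $\hat f_n\in D[0,\infty)$ satisfies $\hat f_n\circ a_n=f_n$, then $\hat f_n\to f\circ a^{-1}$ in $J_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every subsequence has a further subsequence that converges almost everywhere, hence on a dense set containing $0$. Monotone functions converging on such a set to a continuous limit converge locally uniformly.

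(2) Given $T>0$, choose $\ell_n$ as above for $S=a^{-1}(T)$. Let $\sigma_n:=a_n\circ\ell_n\circ a^{-1}$ on $[0,T]$, and continue it with slope one to an increasing homeomorphism of $[0,\infty)$. By (1), $\sigma_n\to\mathrm{id}$ uniformly on $[0,T]$. On the same interval,
\[
\hat f_n\circ\sigma_n=f_n\circ\ell_n\circ a^{-1}\to f\circ a^{-1}
\]
uniformly.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} Andres, S., Kajino, N.: Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. Probab. Theory Related Fields \textbf{166}, 713--752 (2016)
\bibitem{Bav} Baverez, G.: On Gaussian multiplicative chaos and conformal field theory. PhD thesis, University of Cambridge (2021)
\bibitem{B2} Berestycki, N.: Diffusion in planar Liouville quantum gravity. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51}, 947--964 (2015)
\bibitem{B} Berestycki, N.: An elementary approach to Gaussian multiplicative chaos. Electron. Commun. Probab. \textbf{22}, Paper No. 27 (2017)
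\bibitem{CY} Chen, Z.-Q., Yu, Y.: Discrete approximation to time-changed Brownian motions. arXiv:2609.07789 (2026)
\bibitem{CHK} Croydon, D., Hambly, B., Kumagai, T.: Time-changes of stochastic processes associated with resistance forms. Electron. J. Probab. \textbf{22}, Paper No. 82 (2017)
\bibitem{EK} Ethier, S. N., Kurtz, T. G.: Markov processes: characterization and convergence. Wiley, New York (1986)
\bibitem{FP} Fitzsimmons, P. J., Pitman, J.: Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. Stochastic Process. Appl. \textbf{79}, 117--134 (1999)
\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.: Dirichlet forms and symmetric Markov processes, 2nd ed. De Gruyter, Berlin (2011)
\bibitem{GRV} Garban, C., Rhodes, R., Vargas, V.: Liouville Brownian motion. Ann. Probab. \textbf{44}, 3076--3110 (2016)
\bibitem{K} Kahane, J.-P.: Sur le chaos multiplicatif. Ann. Sci. Math. Qu\'ebec \textbf{9}, 105--150 (1985)
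\bibitem{KN} Kajino, N., Noda, R.: Generalized Kac's moment formula for positive continuous additive functionals of Markov processes. arXiv:2503.04210 (2025)
\bibitem{Ka} Kallenberg, O.: Foundations of modern probability, 2nd ed. Springer, New York (2002)
\bibitem{NTTU} Nishimori, Y., Tomisaki, M., Tsuchida, K., Uemura, T.: On a convergence of positive continuous additive functionals in terms of their smooth measures. arXiv:2405.03937 (2024)
\bibitem{N1} Noda, R.: Continuity of the Revuz correspondence under the absolute continuity condition. arXiv:2501.10994 (2025)
\bibitem{N2} Noda, R.: Convergence of space-time occupation measures of stochastic processes and its application to collisions. arXiv:2510.19936 (2025)
\bibitem{O} Ooi, T.: Convergence of processes time-changed by Gaussian multiplicative chaos. Potential Anal. \textbf{63} (2025); arXiv:2305.00734
\bibitem{O2} Ooi, T.: Homeomorphism of the Revuz correspondence for finite energy integrals. arXiv:2502.01234 (2025)
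\bibitem{S} Shamov, A.: On Gaussian multiplicative chaos. J. Funct. Anal. \textbf{270}, 3224--3261 (2016)
\bibitem{W} Whitt, W.: Stochastic-process limits. Springer, New York (2002)
\end{thebibliography}

\end{document}
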